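# LAG SYNCHRONIZATION AT THE COUPLING DELAY WITHOUT PARAMETER MATCHING, AND WHY STRONGLY INJECTED LASERS SELECT IT

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We prove that a strongly injected semiconductor laser follows an external cavity master laser with a lag equal to the coupling delay, whether or not their parameters are matched. The result holds for the Lang-Kobayashi equations with weakly damped relaxation oscillations, for an arbitrary bounded master trajectory, and for almost every initial state of the slave. The ratio of detuning to injection rate may be any number of modulus below one, and this range is sharp. We bound the synchronization error in terms of all the mismatches. For identical lasers it is of first order in the damping, and an explicit reduction of the slave current makes it second order. In the undamped limit synchronization is exact at every sufficiently large injection rate.

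A chaotic system can impose its waveform on a second system through a one-way link [1]. Semiconductor lasers with delayed optical feedback are a leading realization of this effect, because their fast irregular output can carry a concealed message [2]. The receiver reproduces the waveform with a time shift, as in the lag synchronization of chaotic oscillators [3], and decoding requires this shift to be known.

Let $\tau_1$ be the feedback delay of the master and $\tau_2$ the coupling delay. Identical lasers admit an exact solution with lag $\tau_2-\tau_1$ when the injection and the slave feedback add up to the master feedback [4]. Experiments usually show the lag $\tau_2$. Shahverdiev, Sivaprakasam and Shore [5] found an exact solution with this lag in intensity rate equations, provided that the feedback rates agree and the cavity losses differ by exactly the coupling rate. Existence conditions including the optical phase were given in [6,7].

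These conditions are equalities, which an experiment will not satisfy by accident. Simulations show the lag $\tau_2$ over wide parameter regions [8,9], and Locquet et al. [8] described it by an approximate solution with a rescaled field and a shifted carrier density. Linearized analyses of injected and synchronized lasers are also available [10], as is a two-timing analysis of strong monochromatic injection [11]. To our knowledge, it has not been proved that a chaotically driven slave approaches the solution of [8], and the resulting error has not been bounded.

In this Letter we establish both facts for the full nonlinear equations, on an open set of parameters. We take the idea of a carrier shift from [8]. We show that the slave finds the right shift by itself, from almost any initial state, and so supplies the net loss that was imposed as a mismatch in [5]. The master intensity is allowed to drop to zero.

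We use the Lang-Kobayashi model [12] with linear gain. Each solitary laser obeys
$$\dot{\mathcal E}=\tfrac12(1+i\alpha)(g\mathcal N-\gamma)\mathcal E,\qquad \dot{\mathcal N}=J-\gamma_e\mathcal N-g\mathcal N|\mathcal E|^2 .$$
For each laser put $p=(gJ-\gamma_e\gamma)/2>0$, $r=\gamma_e/p$ and $s=2/\gamma$. Divide the field by its solitary amplitude $(2p/g\gamma)^{1/2}$, and use the net gain $(g\mathcal N-\gamma)/2$ as the carrier variable. Choose the time unit so that $p=1$ for the master. Writing $x_\tau=x(t-\tau)$ and adding feedback and injection, we obtain the master
$$\dot E=(1+i\alpha_1)NE+k_1E_{\tau_1},\qquad \dot N=1-r_1N-(1+s_1N)|E|^2, \tag{1}$$
and the slave
$$\dot F=-z(M)F+kF_\tau+KE_{\tau_2}+\zeta(t),\qquad \dot M=p\,[1-rM-(1+sM)|F|^2], \tag{2}$$
where $z(m)=i\Omega-(1+i\alpha)m$. Here $\Omega$ is the detuning, $k_1$ and $k$ are complex feedback rates, and $\tau>0$ is the feedback delay of the slave. The constant $K>0$ is the coupling rate $k_3$ times the ratio of the master and slave solitary amplitudes. The continuous function $\zeta$ represents a message or a disturbance.

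This is the usual class B scaling [13], in which relaxation oscillations have size of order one and the damping constants $r,s,r_1,s_1\ge0$ are small. For example, $\gamma=500\ \mathrm{ns}^{-1}$, $\gamma_e=0.5\ \mathrm{ns}^{-1}$ and a current of twice threshold give $r=s\approx0.045$.

The mechanism is clearest for identical undamped lasers with $\zeta=0$. Substitution shows that $F=cE_{\tau_2}$, $M=N_{\tau_2}-\mu$ solves (2) if $c=K/z(-\mu)$ and $|c|=1$. For $|\Omega|<K$ this determines one positive $\mu$ and places no further condition on the parameters.

Now we state the general result. Fix $B\ge1$ and $0<\theta<1$. Take any master trajectory and disturbance with $|E|,|N|,|\zeta|\le B$ at late times, and suppose that
$$|\alpha_1|,\ |\alpha|,\ |k_1|,\ |k|,\ p,\ 1/p\le B,\qquad s\le Br, \tag{3}$$
$$|\Omega|\le\theta K,\qquad K(r_1+s_1)\le B,\qquad K^2r(r+s)\le1+\alpha^2 . \tag{4}$$
The ratio $s/r$ is the relative excess of the current over threshold. The last two conditions limit the injection to the order of the cavity decay rate. In the example above, with $\alpha=3$, the last one allows $k_3$ up to about $560\ \mathrm{ns}^{-1}$. Define $\mu>0$, $c$ and $\lambda$ by
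$$[\mu^2+(\Omega+\alpha\mu)^2](1+r\mu)=K^2(1-s\mu),\qquad c=\frac K{z(-\mu)},\qquad \lambda=p(1+r\mu). \tag{5}$$
With $\|x\|=\limsup_{t\to\infty}|x(t)|$, put
$$\eta=\frac{|\lambda-1|+|\alpha-\alpha_1|+\|kE_\tau-k_1E_{\tau_1}\|+\|\zeta\|}{K}+|r_1-pr|+\Big|s_1-\frac{s}{1-s\mu}\Big| . \tag{6}$$

An initial state of the slave is a point of $C([-\tau,0],\mathbb C)\times\mathbb R$ with positive gain, $1+sM(0)>0$. "Almost every" will mean outside a set that is meagre and has measure zero for every nondegenerate Gaussian measure.

*There are constants $K_0$ and $C$, depending only on $B$ and $\theta$, with the following properties whenever $K\ge K_0$.*

*(A) For almost every initial state of the slave,*
$$\|F-cE_{\tau_2}\|+K^{-1}\|M-\lambda N_{\tau_2}+\mu\|\le C\eta . \tag{7}$$
*Moreover $\eta\le C/K$ for all mismatches allowed by (3) and (4).*

*(B) Any two of these slave solutions approach each other exponentially.*

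In the proof, $C$ and the constants in $O(\cdot)$ depend only on $B$ and $\theta$. We increase $K_0$ finitely many times. Estimates are asserted for sufficiently late times, which may depend on the solution. We use Halanay's inequality [14] in the following form. If $x\ge0$ and $\dot x\le-b_1x+b_2x_\tau+b_3$, with $b_1>b_2\ge0$ and $b_3\ge0$, then $\|x\|\le b_3/(b_1-b_2)$.

The inequality $1+sM>0$ is preserved by (2), so $\dot M\le p(1-rM)$. Thus $M$ is bounded above on finite intervals, and the method of steps gives a solution for all $t\ge0$. By (3) and (4), all four damping constants are $O(1/K)$. For $u=E_{\tau_2}$ and $n=N_{\tau_2}$, eqs. (1) therefore give
$$|\dot u|+|\dot n|\le C,\qquad |u|^2=1-\dot n+O(1/K). \tag{8}$$

First we examine (5). It says that $\mu$ is a zero of
$$H(x)=|z(-x)|^2-K^2\frac{1-sx}{1+rx}.$$
By (4), $H''\ge2(1+\alpha^2)-2K^2r(r+s)\ge0$ for $x\ge0$. Also $H(0)\le-(1-\theta^2)K^2$, $H(K)\ge0$, and $H'\le CK$ on $[0,K]$. Hence the positive zero is unique and $K/C\le\mu\le K$. It follows that $|c|$, $\lambda$ and $1-s\mu=(1+r\mu)/|c|^2$ lie between $1/C$ and $C$. In particular $\eta\le C/K$.

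For $m<0$ define
$$h(m)=K/z(m),\qquad Q(m)=(1+sm)|h(m)|^2,\qquad f(m)=1-rm-Q(m).$$
Then $f(-x)=(1+rx)H(x)/|z(-x)|^2$. Convexity gives $H(x)/(x-\mu)\ge-H(0)/\mu\ge(1-\theta^2)K$, and so
$$-\frac{f(m)}{m+\mu}\ge\frac1{CK}\qquad(-2BK\le m<0). \tag{9}$$
At $m=-\mu$ the left side means $-f'(-\mu)$.

Next we bound the area under the slave amplitude. This is needed because the slave may emit giant pulses, whose echoes could cancel the injection. We claim that every solution eventually satisfies
$$P(t)\equiv\int_t^{t+1}|F|\,dt'\le C\sqrt K . \tag{10}$$
Put $\rho=|F|$ and $G=kF_\tau+Ku+\zeta$. Then
$$\frac{d\rho^2}{dt}=2M\rho^2+2\,\mathrm{Re}(\bar FG),\qquad |G|\le B\rho_\tau+2BK. \tag{11}$$
If $s>0$, then $r>0$ and eventually $M\le2/r$, so that $sM\le2B$. The function $U=s^2\rho^2+2(1+sM)/p$ then obeys
$$s\dot U=-2s^2\rho^2+2s^3\mathrm{Re}(\bar FG)+2s^2(1-rM)\le-U+2s^2B^2U_\tau+C .$$
Halanay's inequality gives $U\le C$. Thus $\sigma=(\rho^2+K)^{1/2}$ satisfies $s\sigma\le C$, which is trivially true also for $s=0$. Consequently
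$$p(1+sM)\sigma^2+M^2\ge(\sigma^2+M^2)/C. \tag{12}$$
Indeed, either $1+sM\ge1/2$, or else $|M|\ge1/(2s)\ge\sigma/C$.

Consider $\psi=\arctan(M/\sigma)$, an analogue of the Bloch angle in the area theorem of [15]. By (11), $|\dot\sigma-M\rho^2/\sigma|\le|G|$. Using (12) and $\rho^2/\sigma\ge\rho-\sqrt K$, we find
$$\begin{aligned}\dot\psi&\le-\frac{\rho^2}{\sigma}\,\frac{p(1+sM)\sigma^2+M^2}{\sigma^2+M^2}+\frac{p\sigma(1+r|M|)+|M||G|}{\sigma^2+M^2}\\&\le-\frac{\rho-\sqrt K}{C}+\frac{p+|G|}{\sqrt K}+pr .\end{aligned}$$
The angle changes by less than $\pi$, however large a pulse may be. Integration over a unit interval therefore gives $P(t)\le C\sqrt K+CK^{-1/2}P(t-\tau)$. For large $K$, iteration proves (10).

We can now show that injection drives the gain of the slave below threshold. Put $\vartheta=(1+\theta)/2$. Fix $0<\delta\le1/4$, depending only on $B$ and $\theta$, so that $|m|\le4\delta K$ implies
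$$|z(m)|\le\vartheta K,\qquad r|m|,\ s|m|\le(1-\vartheta)/4 .$$
Suppose that $|M|\le4\delta K$ on a late window $W=[t,t+L]$, where $L\ge2$ is an integer and $K\ge L^2$. Let $\chi$ vanish at the ends of $W$, equal one on $[t+1,t+L-1]$, and be linear on the two remaining intervals. Multiply the field equation in (2) by $\chi\bar u$ and integrate by parts. By (8) and (10),
$$K\int_W\chi|u|^2\le\vartheta K\int_W|u||F|+CL\sqrt K .$$
Equation (8) also gives $\int_W|u|^2=L+O(1)$. The Cauchy-Schwarz inequality then yields
$$L-C\le\vartheta\,(L+C)^{1/2}\Big(\int_W|F|^2\Big)^{1/2},$$
with $C$ independent of $L$. Since $\vartheta<1$, a sufficiently large fixed $L$ gives $\int_W|F|^2\ge L/\vartheta$. Integrating the carrier equation, and enlarging $L$ if necessary, we get
$$M(t+L)-M(t)\le-pL(1-\vartheta)/2\le-1 . \tag{13}$$

Wherever $M\ge-K$ we have $\dot M\le C$, and we may assume $CL\le\delta K$. Suppose that $M(t)\le3\delta K$ at a late time. Then $M\le4\delta K$ throughout $W$. Either (13) applies, or $M<-4\delta K$ somewhere in $W$, in which case $M(t+L)\le-3\delta K$. Hence
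$$M(t+L)\le\max\{M(t)-1,\,-3\delta K\}.$$
By iteration, every solution satisfies one of the alternatives
$$M\le-\delta K\ \text{ at all late times},\qquad\text{or}\qquad M\ge\delta K\ \text{ at all late times}. \tag{14}$$

Consider the first alternative. Equation (11) and Halanay's inequality give $|F|\le C$, and then $|\dot M|\le C|M|/K$. Since $|h(M)|\le C$ and $|h'(M)|\le CK/M^2$, the function $h(M)u$ has derivative $O(1)$. Therefore
$$\frac d{dt}[F-h(M)u]=-z(M)[F-h(M)u]+O(1).$$
As $\mathrm{Re}\,z(M)\ge\delta K$, we obtain $F=h(M)u+O(1/K)$. If $M\le-2BK$, this gives $|F|^2\le1/2$ and $\dot M\ge p/2$. Thus eventually $-2BK\le M\le-\delta K$. In this range $\dot M$ and $Q(M)$ are $O(1)$, and $Q'(M)=O(1/K)$.

By (8), the carrier equation now reads $\dot M=pf(M)+pQ(M)\dot n+O(1/K)$. The chaotic term is removed by setting $Y=M+\mu-pQ(M)n$, for which
$$\dot Y=pf(M)+O(1/K),\qquad Y=M+\mu+O(1).$$
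By (9), $|Y|$ decreases at a rate of at least $1/K$ whenever it exceeds a suitable constant. We conclude that eventually
$$|M+\mu|\le C,\qquad |F-cu|\le C/K. \tag{15}$$

Now we study the error dynamics in the region (15). Let $(\tilde F,\tilde M)$ be another pair satisfying bounds of the form (15). Define its residuals $R_1,R_2$ as the right sides of (2), evaluated on this pair, minus its time derivatives. For $\Delta=F-\tilde F$, $y=(M-\tilde M)/K$ and $z_*=z(-\mu)$, subtraction gives
$$\dot\Delta=-z_*\Delta+(1+i\alpha)Kcuy+R_1+O(|\Delta|+|\Delta_\tau|+|y|),$$
$$K\dot y=-pK(r+s|cu|^2)y-2p(1-s\mu)\,\mathrm{Re}(\bar c\bar u\Delta)+R_2+O\big((|\Delta|+|y|)/K\big).$$
Put $\beta=(1+i\alpha)c^2$ and $w=\Delta-\beta uy$. Since $z_*c=K$, the large cross term cancels:
$$\dot w=-z_*w+R_1+O(|w|+|w_\tau|+|y|+|y_\tau|+|R_2|), \tag{16}$$
$$K\dot y=-(a_0+a_1|u|^2)y+R_2+O(|w|+|y|/K). \tag{17}$$
The constants
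$$a_0=pKr,\qquad a_1=p|c|^2\{Ks+2(1-s\mu)\,\mathrm{Re}[(1+i\alpha)c]\}$$
are bounded. Using $h'=(1+i\alpha)h^2/K$, one finds $a_0+a_1=-pKf'(-\mu)$, which is at least $1/C$ by (9).

The coefficient in (17) may vanish during a power dropout. However, (8) gives, for late $t'\le t$,
$$\int_{t'}^t(a_0+a_1|u|^2)\ge2\kappa(t-t')-C,$$
where $\kappa>0$ depends only on $B$ and $\theta$. The propagator of the leading term in (17) is therefore at most $Ce^{-2\kappa(t-t')/K}$. That of (16) has modulus $e^{-\mu(t-t')}$. Variation of constants yields
$$\|y\|\le C\Big(\|w\|+\frac{\|y\|}K+\|R_2\|\Big),\qquad \|w\|\le\frac CK\big(\|w\|+\|y\|+\|R_1\|+\|R_2\|\big). \tag{18}$$
For large $K$ these inequalities imply
$$\|\Delta\|+\|y\|\le C(\|R_1\|/K+\|R_2\|). \tag{19}$$

Choose $\tilde F=cu$ and $\tilde M=\lambda n-\mu$. From (1) and the identity $p(1-s\mu)|c|^2=\lambda$, the residuals are exactly
$$R_1=c\,\{[(1+i\alpha)\lambda-(1+i\alpha_1)]nu+ku_\tau-k_1u_{\tau_1}\}+\zeta,$$
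$$R_2=\lambda n\Big[r_1-pr+\Big(s_1-\frac{\lambda s}{1-s\mu}\Big)|u|^2\Big]. \tag{20}$$
Since $s=O(1/K)$, substitution in (19) gives (7).

If instead both pairs are solutions, then $R_1=R_2=0$. Repeat the estimate with the norms $\sup_{t_0\le t\le T}e^{\nu(t-t_0)}|x(t)|$, where $\nu=\min(\kappa/K,1/\tau)$. The propagators lose at most half of their decay rates, and the delayed terms gain a factor of at most $e$. Thus (18) holds with additive constants independent of $T$, and $|\Delta|+|y|$ decays at least as fast as $e^{-\nu t}$. This proves (A) and (B) for all solutions in the first alternative of (14).

It remains to show that the second alternative is exceptional. It does occur: with $E\equiv1$ and $r=s=k=\zeta=0$, the positive root of $|z(M)|=K$ gives such an equilibrium.

For a solution in this alternative, $\dot\rho\ge\delta K\rho-|G|$. By (10), $\rho$ is bounded along a sequence of times tending to infinity. Integrating backwards from these times gives
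$$\rho(t)\le\int_0^\infty e^{-\delta Kt'}|G(t+t')|\,dt'.$$
The right side is bounded by (10) and (11). It follows that $\|\rho\|\le(B\|\rho\|+2BK)/(\delta K)$, so eventually $\rho\le C_1$ with $C_1=C_1(B,\theta)$. The initial state therefore belongs to one of the relatively closed sets
$$X_j=\{\,M\ge\delta K,\ sM\le2B,\ \rho\le C_1\ \text{ for all } t\ge j\tau\,\},\qquad j=1,2,\dots$$

For two solutions starting in $X_j$, the differences $\Delta$ and $v=M-\tilde M$ satisfy, for $t\ge j\tau$,
$$\frac{d|\Delta|}{dt}\ge\delta K|\Delta|-C|v|-|k||\Delta_\tau|,\qquad \frac{d|v|}{dt}\le C|\Delta| .$$
At $t=j\tau$ their difference cannot lie in the open cone
$$|v(t)|<|\Delta(t)|,\qquad \max_{[t-\tau,t]}|\Delta|<2|\Delta(t)|. \tag{21}$$
Indeed, in this cone $d|\Delta|/dt\ge\delta K|\Delta|/2>d|v|/dt$. Both inequalities in (21) would then persist, and $|\Delta|$ would grow without bound, contradicting $\rho\le C_1$. When $k=0$ the second inequality is unnecessary and is omitted.

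The map $\Phi_j$ from the initial state to the state at time $j\tau$ is continuously differentiable [16]. For $k\ne0$ its derivative has dense range. It suffices to check this over one delay interval. Prescribe a $C^1$ field variation on that interval and a final carrier variation. Solve the linearized carrier equation backwards, and read off the required history from the linearized field equation by dividing by $k$. Continuity at the junction prescribes the final slope of the field variation in terms of its end values and the final carrier variation. That slope can be arranged by an arbitrarily small uniform change which keeps the end values. For $k=0$ the slave is an ordinary differential equation, and the derivative maps onto the present values $(F,M)$.

Now fix a countable dense set of directions. For each $x\in X_j$, one of these directions, $\xi$, has $D\Phi_j(x)\xi$ in the cone. Then $x+\epsilon\xi\notin X_j$ for all small real $\epsilon\ne0$. Hence $X_j$ is nowhere dense. Sorting its points by $\xi$ also expresses $X_j$ as a countable union of Borel sets, each meeting every line parallel to its direction in a countable set.

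Given a nondegenerate Gaussian measure, take the directions in its Cameron-Martin space. This space is dense, and the conditional measures along its nonzero directions are nondegenerate Gaussians [17]. By Fubini's theorem $X_j$ has measure zero. This completes the proof of (A) and (B).

We next apply (7) to the measured lag. In the spirit of the similarity function of [3], let $S(\ell)$ be the upper limit, as $T\to\infty$, of the root mean square of $|F/c|^2-|E_\ell|^2$ over $[0,T]$. Let $S_0(\ell)$ be the same quantity for $|E|^2-|E_\ell|^2$. The triangle inequality gives
$$|S(\ell)-S_0(\ell-\tau_2)|\le C\eta\qquad\text{for every }\ell .$$
Suppose that the master intensity does not repeat itself, in the sense that $S_0(\ell)\ge d\min(|\ell|,1)$ for some $d>2C\eta$. Then every lag that fits at least as well as $\tau_2$ satisfies
$$|\ell-\tau_2|\le2C\eta/d . \tag{22}$$
Strong injection therefore selects the coupling delay for every allowed mismatch, including a slave without feedback. There is no conflict with the solution of lag $\tau_2-\tau_1$ for identical lasers, which requires $K=|k_1-k|\le2B$.

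Three special cases follow. In each we take $\zeta=0$, $\alpha=\alpha_1$, $k=k_1$ and $\tau=\tau_1$.

First, if $\eta=0$, the residuals (20) vanish. Synchronization is then exact and is approached exponentially from almost every initial state. This covers identical undamped lasers for all $K\ge K_0$ and $|\Omega|\le\theta K$. It also covers, within (3) and (4), damped lasers with $\Omega=0$ that differ only by $\gamma-\gamma_1=2k_3/\sqrt{1+\alpha^2}$, for which $\mu=(\gamma-\gamma_1)/2$. This is the solution whose existence was shown in [6]. More generally, the last term of (6) equals
$$\frac{2\,|\gamma-\gamma_1-2\mu|}{\gamma_1(\gamma-2\mu)} .$$
A violation of the loss condition is thus divided by the square of a large rate, which explains why experiments need not satisfy it.

Second, take identical damped lasers at equal currents. Then $\lambda-1=r\mu$ and $\eta\le r+Cs^2K\le Cr$. This order cannot be improved. Here $R_1/z_*=\beta(r\mu/K)nu$ has derivative $O(r)$, and $w$, $y$ and $R_2$ are eventually $O(r)$. Equations (16) and (17) give $w=R_1/z_*+O(r/K)$ and $\dot y=O(r/K)$. Hence
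$$F=\Big[c+\beta\Big(y+\frac{r\mu}{K}\,n\Big)\Big]u+O(r/K). \tag{23}$$
Suppose that the master keeps oscillating, so that $|E(t)|$, $|E(t+1)|$ and $|N(t+1)-N(t)|$ all exceed some $d_1\in(0,1)$ at arbitrarily late times. For $K\ge C/d_1^2$, the two corresponding values of $F/u$ differ by at least $rd_1/C$. Therefore $\|F-c'E_{\tau_2}\|\ge rd_1^2/C$ for every constant $c'$. Within the range (4), stronger injection does not remove this error.

Third, keep the devices identical but lower the slave current to
$$J=J_1-\frac{2\gamma_e\mu}{g},\qquad\text{where}\qquad \mu^2+(\Omega+\alpha\mu)^2=k_3^2\Big(1-\frac{2\mu}\gamma\Big),\quad\mu>0. \tag{24}$$
Then $p=1-\gamma_e\mu$ and $K=k_3/\sqrt p$, so this $\mu$ solves (5) and $\lambda=1$. Only the last term of (6) survives. Under (3) and (4) we obtain
$$\|F-cE_{\tau_2}\|\le Cs^2K. \tag{25}$$
At fixed injection the error is now of second order in the damping, with no change to either cavity.

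The result also passes along a cascade. Let the slave drive a third laser at rate $K'\le BK$ with coupling delay $\tau_3$. The input to that laser is $K'cE_{\tau_2+\tau_3}+\zeta'$, where $\|\zeta'\|\le CK'\eta\le C$. The phase of $c$ can be absorbed into the third field. If (3) and (4) hold for the third laser with injection rate $K'|c|$, then (A) and (B) apply to it, with a larger $B$ and a correspondingly larger threshold. By induction the coupling delays add along any fixed finite chain.

Finally we show that the detuning range is sharp, for every $\alpha$ and both signs of $\Omega$. We use the beating state found asymptotically for a solid-state laser in [11]. Take $E\equiv1$, $N\equiv0$, $k_1=k=\zeta=0$, $p=1$ and $\Omega=\omega K$, with fixed $|\omega|>1$. Choose $K(r+s)=2|\alpha|+1$ and $Kr=1/(2|\alpha|+1)$, and give the master the same $\alpha$, $r$ and $s$. For a suitable $B$, all hypotheses hold except the bound on $\Omega$.

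Write $F=1/(i\omega)+Ae^{-i\varphi}$, and put $q=e^{i\varphi}/(i\omega)$ and $A_0=(1-\omega^{-2})^{1/2}$. Near $(A,M)=(A_0,0)$, eqs. (2) become
$$\dot A=M(A+\mathrm{Re}\,q-\alpha\,\mathrm{Im}\,q),\qquad \dot\varphi=\Omega+O(|M|),$$
$$\dot M=A_0^2-A^2-2A\,\mathrm{Re}\,q-(r+s|F|^2)M,$$
where constants may now depend on $\omega$. Advancing $\varphi$ by $2\pi$ changes $(A,M)$ by $(2\pi/\Omega)(MA,\,A_0^2-A^2)+O(K^{-2})$ in the $C^1$ sense. The averaged field vanishes at $(A_0,0)$ and has eigenvalues $\pm i\sqrt2A_0$ there. For large $K$, the implicit function theorem gives a periodic orbit with $A=A_0+O(1/K)$ and $M=O(1/K)$. Its two nontrivial multipliers are nonreal and conjugate.

On this orbit the carrier equation gives $M=m_0-2A_0\,\mathrm{Im}\,q/\Omega+O(K^{-2})$ for a constant $m_0$. Periodicity of $A$ then gives $m_0=-\alpha/(\omega^3K)+O(K^{-2})$. The divergence of (2) is $2M-r-s|F|^2$, and its mean on the orbit is
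$$-\frac{2\alpha/\omega^3+2|\alpha|+1}{K}+O(K^{-2})<0 .$$
By Liouville's formula the product of the multipliers is less than one, so both lie inside the unit circle. An open set of initial states is therefore attracted to persistent beating of amplitude close to $A_0$. Hence the result fails for every $\theta>1$. A locked state may still coexist with the beating, but it does not attract almost every initial state.

In summary, we have proved that a strongly injected slave laser follows its master at the coupling delay from almost every initial state, with no matching condition. The detuning range is sharp, the error obeys (7), and the current setting (24) removes the leading error between identical lasers. The result is asymptotic: we have not optimized $K_0$, and the range between $K_0$ and the upper limit in (4) is nonempty only for sufficiently weak damping. The delays affect $K_0$ only through the bound on the master trajectory. Gain compression and unbounded noise are not included.
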